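\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\G{\mathcal{G}}
\newcommand\NN{\mathcal{N}}
\newcommand\MM{\mathcal{M}}
\newcommand\V{\mathbb{V}}
\newcommand\E{\mathbb{E}}
\newcommand\vv{\textsc{v}}
\newcommand\wto{\rightharpoonup}

\title[NLS ground states by direct minimization]
{NLS ground states and nodal ground states\\ on noncompact metric graphs
by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Coster, Dovetta, Galant, Serra and Troestler proved that the nonlinear
Schr\"odinger equation on a noncompact metric graph has an action ground state,
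or a nodal action ground state, whenever the corresponding level lies below a
threshold determined by the level at infinity. We give a short, self-contained
proof of this theorem. Existence follows in both cases from a single lemma on
weak limits of sequences in the Nehari manifold, with no approximation by compact
graphs and no use of the equation. The argument also shows that every minimizing
sequence is relatively compact. That nodal ground states solve the equation is
then deduced from the intermediate value theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with least action solutions, with and without a change of
sign, of the nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
u''+|u|^{p-2}u=\lambda u,\qquad p>2,
\end{equation}
on noncompact metric graphs. Our purpose is to give a simpler proof of the general
existence theorem of De Coster, Dovetta, Galant, Serra and Troestler
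\cite[Theorem~1.3]{DDGST}.

We keep the full generality of their setting. The graph $\G=(\V,\E)$ belongs to
the class $\mathbf G$ of Definition~\ref{classG} below, so it may have half-lines
and infinitely many edges. We write $\V_\infty$ for the set of endpoints at
infinity of the half-lines, and we fix any set $Z\subseteq\V\setminus\V_\infty$ of
vertices of degree~$1$. Imposing Dirichlet conditions on $Z$ and Kirchhoff
conditions elsewhere leads to the problem
\begin{equation}\label{problem}
\begin{cases}
u''+|u|^{p-2}u=\lambda u & \text{on each edge},\\
\sum_{e\succ\vv}u_e'(\vv)=0 & \text{at each }\vv\in\V\setminus(Z\cup\V_\infty),\\
u(\vv)=0 & \text{at each }\vv\in Z,
\end{cases}
\end{equation}
for a continuous real function $u$ on $\G$. The sum is that of the outgoing
derivatives of $u$ at $\vv$.

Let $H^1_Z(\G)$ be the space of functions in $H^1(\G)$ that vanish on $Z$. We
always assume that
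\[
\lambda>-\omega_Z(\G),\qquad\text{where}\quad
\omega_Z(\G):=\inf_{v\in H^1_Z(\G)\setminus\{0\}}\frac{\|v'\|_2^2}{\|v\|_2^2}.
\]
The weak formulation of \eqref{problem} is $J'(u)=0$, where $J$ is the
\emph{action}
\[
J(u):=\frac12\|u'\|_2^2+\frac\lambda2\|u\|_2^2-\frac1p\|u\|_p^p,
\qquad u\in H^1_Z(\G).
\]
Put $u^+:=\max(u,0)$ and $u^-:=\min(u,0)$. Nonzero critical points and sign
changing critical points of $J$ lie, respectively, in the \emph{Nehari manifold}
and in the \emph{nodal Nehari set}
\[
\NN:=\bigl\{u\in H^1_Z(\G)\setminus\{0\}\bigm| J'(u)u=0\bigr\},\qquad
\MM:=\bigl\{u\in H^1_Z(\G)\bigm| u^+,u^-\in\NN\bigr\}.
\]

\begin{definition}
Let $c:=\inf_{\NN}J$ and $d:=\inf_{\MM}J$. A \emph{ground state} is a function
$u\in\NN$ with $J(u)=c$. A \emph{nodal ground state} is a function $u\in\MM$ with
$J(u)=d$.
\end{definition}

On a noncompact graph these infima need not be attained, since part of a
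minimizing sequence may escape to infinity. The cost of such an escape is measured
by the \emph{level at infinity}
\[
J^\infty:=\inf\Bigl\{\liminf_n J(u_n)\Bigm|
(u_n)_n\subseteq\NN,\ u_n\wto0\text{ in }H^1_Z(\G)\Bigr\}.
\]

\begin{theorem}\label{main}
Let $\G\in\mathbf G$ be noncompact and let $\lambda>-\omega_Z(\G)$.
\begin{itemize}
\item[(i)] If $c<J^\infty$, then a ground state exists. Every ground state is
either strictly positive or strictly negative on $\G\setminus Z$.
\item[(ii)] If $d<J^\infty+c$, then a nodal ground state exists.
\end{itemize}
In each case, every minimizing sequence has a subsequence that converges strongly
in $H^1(\G)$ to a minimizer.
\end{theorem}

Statements (i) and (ii) are \cite[Theorem~1.3]{DDGST}, while the last assertion is
a by-product of our proof. The nodal ground state constructed in \cite{DDGST} is
moreover a solution of \eqref{problem}. We recover this fact as well, by giving an
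elementary proof of the following known property.

\begin{theorem}\label{critical}
Let $\G\in\mathbf G$ and $\lambda>-\omega_Z(\G)$. Then every nodal ground state is
a critical point of $J$.
\end{theorem}

The proof in \cite{DDGST} builds special minimizing sequences whose weak limits
solve the equation. The graph is exhausted by compact subgraphs, and both
minimization problems are solved on each of them. Cut-off functions show that the
resulting sequences are minimizing on $\G$, and one then passes to the limit in the
equation. In the nodal case this requires the existence and the criticality of
minimizers on compact graphs, which are adapted from \cite[Theorem~18]{SW}.
Criticality is usually proved by combining a deformation with a two-dimensional
degree argument, as in \cite[Proposition~3.1]{BWW}.

None of these steps occurs in our proof of Theorem~\ref{main}. We start from an
arbitrary minimizing sequence, and we replace the equation for its weak limit by
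one scalar inequality: below the level $J^\infty$, a weak limit $v$ of elements of
$\NN$ satisfies $J'(v)v\le0$ (Lemma~\ref{key}). Projecting $v$ onto $\NN$ can
therefore only decrease its norm. Applied to the minimizing sequence this gives
existence in (i), and applied to its positive and negative parts it gives (ii).

The ingredients are classical. Splitting off the weak limit to gain compactness
below a threshold goes back to Brezis and Lieb \cite{BL} and to Brezis and
Nirenberg \cite{BN}. Using this splitting to determine the sign of $J'(v)v$ is a
familiar device for ground states, see for instance \cite{ACFN} on star graphs. The
Brezis--Lieb lemma also appears in \cite[Section~5]{DDGST}, for ground states on
periodic graphs. Thresholds like the one in (ii) are known from problems with
critical exponent \cite{CSS,T}. Projecting the two parts of a weak limit is the
usual procedure when the nonlinear term is compact, see \cite{CCN,SW} and the
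recent abstract treatment \cite{JS}, which also contains a general form of
Theorem~\ref{critical}. Our contribution is the observation that the device for
ground states needs no minimality, only the bound by $J^\infty$. It thus applies to
each part of a nodal minimizing sequence, and settles the noncompact nodal problem
at no extra cost.

The sign of ground states is obtained by the standard argument found in
\cite[Proposition~3.3]{AST}. The proof of Theorem~\ref{critical} combines the use
of the intermediate value theorem in \cite{CCN} with a perturbation in one fixed
direction, as in \cite{LWW}.

\smallskip
Section~\ref{sec:prel} records some elementary facts about $H^1_Z(\G)$ and $\NN$.
Theorem~\ref{main} is proved in Section~\ref{sec:proof}, and
Theorem~\ref{critical} in Section~\ref{sec:crit}.

\medskip
\emph{Notation.} From now on $H:=H^1_Z(\G)$, and $\|\cdot\|_q$ is the norm of
$L^q(\G)$. We set
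\[
\|u\|^2:=\|u'\|_2^2+\lambda\|u\|_2^2,\qquad
I(u):=J'(u)u=\|u\|^2-\|u\|_p^p,\qquad \kappa:=\frac12-\frac1p.
\]
Results of \cite{DDGST} are numbered as in its arXiv version of June 2023.

\section{Preliminaries}\label{sec:prel}

Background on metric graphs and their Sobolev spaces can be found in \cite{BK}.

\begin{definition}\label{classG}
A metric graph belongs to $\mathbf G$ if it is connected, it has at most countably
many edges, all its vertices have finite degree, and the lengths of its edges have
a positive lower bound.
\end{definition}

Since $(\lambda+\omega_Z(\G))\|u\|_2^2\le\|u\|^2$ and
$\|u'\|_2^2\le\|u\|^2+|\lambda|\,\|u\|_2^2$, the expression $\|\cdot\|$ is a Hilbert
norm on $H$, equivalent to that of $H^1(\G)$. Each point of $\G$ lies in a segment
of fixed length contained in an edge. Hence $H$ embeds continuously in
$L^\infty(\G)$, and so in $L^p(\G)$.

We have $(u^\pm)'=u'\mathbf 1_{\{\pm u>0\}}$ almost everywhere. Therefore each of
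the functionals $\|\cdot\|^2$, $I$ and $J$ takes the same value at $u$ and at $|u|$,
namely the sum of its values at $u^+$ and $u^-$. In particular $\MM\subseteq\NN$.

Point evaluations are continuous on $H$, and bounded sequences have weakly
convergent subsequences. So $u_n\wto u$ in $H$ if and only if $(u_n)_n$ is bounded
in $H$ and converges pointwise to $u$. It follows that
\begin{equation}\label{parts}
u_n\wto u\quad\Longrightarrow\quad u_n^\pm\wto u^\pm
\quad\text{and}\quad |u_n|\wto|u|.
\end{equation}

On $\NN$ we have $J=\kappa\|\cdot\|^2$, so that minimizing sequences in $\NN$ or in
$\MM$ are bounded. Each $v\in H\setminus\{0\}$ has exactly one positive multiple in
$\NN$, namely
\[
\pi(v):=\tau(v)v,\qquad
\tau(v):=\biggl(\frac{\|v\|^2}{\|v\|_p^p}\biggr)^{\frac1{p-2}}.
\]
If $I(v)\le0$, then $\tau(v)\le1$. Thus, for $v\ne0$,
\begin{equation}\label{shrink}
I(v)\le0\quad\Longrightarrow\quad J(\pi(v))\le\kappa\|v\|^2,
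\quad\text{with equality only if }v\in\NN.
\end{equation}
Finally, $\Phi:=J\circ\pi$ is of class $C^1$ on $H\setminus\{0\}$, and the chain
rule gives
\begin{equation}\label{natural}
\Phi'(u)\varphi=J'(u)\varphi+\bigl(\tau'(u)\varphi\bigr)J'(u)u=J'(u)\varphi
\qquad\text{for }u\in\NN,\ \varphi\in H.
\end{equation}

\section{Proof of the existence theorem}\label{sec:proof}

The lack of compactness is handled entirely by the next lemma.

\begin{lemma}\label{key}
Let $(v_n)_n\subseteq\NN$ satisfy $v_n\wto v$ and $\liminf_nJ(v_n)<J^\infty$. Then
$v\ne0$ and $I(v)\le0$.
\end{lemma}

\begin{proof}
The definition of $J^\infty$ gives $v\ne0$. Put $w_n:=v_n-v$, so that $w_n\wto0$.
We have
\begin{equation}\label{split}
\|v_n\|^2=\|v\|^2+\|w_n\|^2+o(1),\qquad
\|v_n\|_p^p=\|v\|_p^p+\|w_n\|_p^p+o(1).
\end{equation}
The first relation follows by expanding the square. The second is an easy case of
the Brezis--Lieb lemma. Indeed, $v$ and $w_n$ are uniformly bounded and
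\[
|a+b|^p-|a|^p-|b|^p=p(p-1)\int_0^a\!\!\int_0^b|s+t|^{p-2}\,dt\,ds
\]
for all real $a,b$. The error is thus at most $C\int_\G|v|\,|w_n|\,dx$ in absolute
value, and this tends to $0$ because $|w_n|\wto0$ by \eqref{parts}.

Suppose that $I(v)>0$. Since $I(v_n)=0$, \eqref{split} yields $I(w_n)\to-I(v)<0$.
For large $n$ we then have $w_n\ne0$ and $0<\tau(w_n)<1$, so the functions
$\pi(w_n)\in\NN$ converge weakly to $0$. By \eqref{shrink} and \eqref{split},
\begin{equation}\label{contra}
J^\infty\le\liminf_nJ(\pi(w_n))\le\liminf_n\kappa\|w_n\|^2
=\liminf_nJ(v_n)-\kappa\|v\|^2<J^\infty,
\end{equation}
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first prove existence and compactness, and then turn to the sign.

\smallskip
\emph{Step 1: ground states.} Let $(u_n)_n\subseteq\NN$ satisfy
$J(u_n)\to c<J^\infty$. Along a subsequence, $u_n\wto u$. Lemma~\ref{key} gives
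$u\ne0$ and $I(u)\le0$. By \eqref{shrink} and weak lower semicontinuity of the norm,
\[
c\le J(\pi(u))\le\kappa\|u\|^2\le\lim_n\kappa\|u_n\|^2=c.
\]
Equality holds throughout. Hence $u\in\NN$ and $J(u)=c$. Moreover
$\|u_n\|\to\|u\|$, so $u_n\to u$ strongly.

\smallskip
\emph{Step 2: nodal ground states.} Let $(u_n)_n\subseteq\MM$ satisfy
$J(u_n)\to d<J^\infty+c$. Along a subsequence $u_n\wto u$, and then
$u_n^\pm\wto u^\pm$ by \eqref{parts}. Since
\[
J(u_n^\pm)=J(u_n)-J(u_n^\mp)\le J(u_n)-c\longrightarrow d-c<J^\infty,
\]
Lemma~\ref{key} gives $u^\pm\ne0$ and $I(u^\pm)\le0$. The function
$\pi(u^+)+\pi(u^-)$ belongs to $\MM$, so by \eqref{shrink}
\[
d\le J(\pi(u^+))+J(\pi(u^-))\le\kappa\|u^+\|^2+\kappa\|u^-\|^2
=\kappa\|u\|^2\le\lim_n\kappa\|u_n\|^2=d.
\]
Again equality holds throughout. Hence $u^\pm\in\NN$, $J(u)=d$, and $u_n\to u$
strongly.

\smallskip
\emph{Step 3: the sign of ground states.} Let $u$ be any ground state. Then
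$w:=|u|$ is a ground state too, so it minimizes $\Phi$ on $H\setminus\{0\}$. By
\eqref{natural}, $J'(w)=0$. Thus $w$ is of class $C^2$ on each edge and solves
\eqref{problem}.

Suppose that $w(x)=0$ for some $x\in\G\setminus Z$. The outgoing derivatives of $w$
at $x$ are nonnegative. Their sum is zero, by the Kirchhoff condition if $x$ is a
vertex and by differentiability otherwise. So they all vanish, and uniqueness for
the Cauchy problem for \eqref{NLS} gives $w=0$ near $x$. The zeros of $w$ in
$\G\setminus Z$ therefore form an open and closed subset of $\G\setminus Z$. Now
$\G\setminus Z$ is connected, because the vertices in $Z$ have degree~$1$, and
$w\not\equiv0$. Hence $u$ has no zero in $\G\setminus Z$, and so it has a strict
constant sign there.
\end{proof}

\begin{remark}
If $v\ne0$ is known in advance, \eqref{contra} only requires
$\liminf_nJ(v_n)\le J^\infty$. As $c\le J^\infty$ always holds, Step~1 shows that
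\emph{every nonzero weak limit of a minimizing sequence in $\NN$ is a ground
state}, even when $c=J^\infty$.

This also yields the ground states on periodic graphs (with periodic $Z$) and on
unrooted regular trees, for which \cite[Section~5]{DDGST} gives a separate proof.
Indeed, every $u\in\NN$ satisfies
\[
(\lambda+\omega_Z(\G))\|u\|_2^2\le\|u\|_p^p\le\|u\|_\infty^{p-2}\|u\|_2^2,
\]
so a minimizing sequence has points $x_n$ with $\inf_n|u_n(x_n)|>0$. After composing
$u_n$ with a symmetry of the graph, we may take $x_n$ in a fixed compact set. Weak
convergence in $H$ implies uniform convergence on that set, so any weak limit of a
subsequence is nonzero.
\end{remark}

\section{Nodal ground states are solutions}\label{sec:crit}

We first note that the maps $v\mapsto v^\pm=(v\pm|v|)/2$ are continuous on $H$.
Indeed, if $v_n\to v$, then $|v_n|\wto|v|$ by \eqref{parts} and the norms converge,
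so $|v_n|\to|v|$.

\begin{proof}[Proof of Theorem~\ref{critical}]
Let $u$ be a nodal ground state and suppose that $J'(u)\ne0$. By \eqref{natural},
there is $\varphi\in H$ with $\Phi'(u)\varphi<0$. Set
\[
v_{s,t}:=(1+t)u^++u^-+s\varphi,
\]
and fix $\delta\in(0,1)$ such that $v_{s,t}^\pm\ne0$ and $\Phi'(v_{s,t})\varphi<0$
whenever $|s|,|t|\le\delta$.

For $v\in\NN$ and $a>0$ we have $J(av)=(a^2/2-a^p/p)\|v\|^2\le J(v)$. Since
$\pi(v_{0,t})$ has the form $au^++bu^-$ with $a,b>0$, it follows that
\begin{equation}\label{below}
\Phi(v_{s,t})<\Phi(v_{0,t})\le J(u^+)+J(u^-)=d
\qquad\text{for }0<s\le\delta,\ |t|\le\delta.
\end{equation}

The function $h(s,t):=\tau(v_{s,t}^+)-\tau(v_{s,t}^-)$ is continuous on
$[-\delta,\delta]^2$, and $h(0,t)=\frac1{1+t}-1$. For a small $s\in(0,\delta]$ we
therefore have $h(s,-\delta)>0>h(s,\delta)$, and the intermediate value theorem
provides $t\in(-\delta,\delta)$ with $h(s,t)=0$. This means that one and the same
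positive factor sends $v_{s,t}^+$ and $v_{s,t}^-$ into $\NN$. The corresponding
multiple of $v_{s,t}$ lies in $\MM\subseteq\NN$, so it equals $\pi(v_{s,t})$. Hence
$\Phi(v_{s,t})\ge d$, contradicting \eqref{below}.
\end{proof}

\end{document}
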